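# Finite time blow-up of smooth solutions of the compressible viscoelastic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the three dimensional compressible viscoelastic system with Hookean elasticity and constant viscosities is not globally regular for large smooth data. For polytropic pressures, including the exponents $7/5$ and $5/3$, every smooth compactly supported deformation and velocity can be modified in an arbitrarily small ball, with an arbitrarily small change of energy, so that the density becomes infinite in finite time. The data have no vacuum and satisfy all compatibility conditions. The blow-up is stable up to finite codimension, without symmetry. For sufficiently soft pressures, including the Chaplygin law, a virial argument gives an explicit open set of spherically symmetric data with finite lifespan.

## 1 Introduction

We are concerned with singularities of solutions of
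$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho v)=0,\\
\rho(\partial_tv+v\cdot\nabla v)-\mathcal Lv+\nabla P(\rho)=\beta^2\operatorname{div}(\rho FF^\top),\\
\partial_tF+v\cdot\nabla F=(\nabla v)F
\end{cases}\tag{1.1}
$$
in $\mathbb R^3$. The unknown $u=(\rho,v,F)$ consists of the density, the velocity and the deformation tensor, and $\mathcal L=\nu\Delta+(\nu+\nu')\nabla\operatorname{div}$. We assume that $\beta>0$, $P\in C^\infty(0,\infty)$, $P'>0$, $\nu>0$ and $2\nu+3\nu'\ge0$. We also allow $\nu=\nu'=0$, which is neo-Hookean elastodynamics.

The initial data are of the form
$$
u_0=\big(\det\nabla X_0,\ v_0,\ (\nabla X_0)^{-1}\big),\tag{1.2}
$$
where $v_0\in C_c^\infty$ and $X_0$ is a smooth diffeomorphism equal to the identity outside a compact set. We call such data *admissible*. They satisfy the constraints
$$
\rho\det F=1,\qquad \operatorname{div}(\rho F^\top)=0,\qquad F_j\cdot\nabla F_n=F_n\cdot\nabla F_j,\tag{1.3}
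$$
where $F_1,F_2,F_3$ are the columns of $F$. These constraints persist in time [17].

Near the motionless state $(1,0,I)$ the dynamics is well understood. Small solutions exist globally by Qian and Zhang [17] and Hu and Wang [7], and Hu and Wu [9] obtained decay rates. Ishigaki [10, 11] showed that sound waves and elastic shear waves produce diffusion waves, and derived the corresponding $L^p$ estimates.

The question left by this theory is whether smallness is needed, that is, whether every smooth solution lives long enough to decay. Global regularity for large data is an open problem of the subject; see [6, 13]. Liu, Tan, Wang and Yang [13] recently proved it for spherically symmetric flows in an annulus. They asked in [13, Remark 1.5] whether singularities can form in the whole space or in a ball. Earlier breakdown results of Hu and Wang [8] and of Boyaval, Wang and Hu [1] follow the method of Sideris [19] and concern models without Newtonian viscosity.

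For $\beta=0$, singular solutions were found by Merle, Raphaël, Rodnianski and Szeftel [15, 16]. They constructed smooth self-similar implosions of the Euler equations and showed that some of them survive viscosity. The exponents $7/5$ and $5/3$ were treated by Buckmaster, Cao-Labora and Gómez-Serrano [2] and by Shao, Wang, Wei and Zhang [18]. The symmetry assumption was removed by Cao-Labora, Gómez-Serrano, Shi and Staffilani [3].

In this paper we answer the question in the whole space: smooth solutions of (1.1)–(1.2) can blow up. We prove this in two independent ways. For $P=K\rho^\gamma$ we construct solutions with
$$
\rho(x,t)\approx\big((T-t)^{1/r}+|x|\big)^{-d},\qquad FF^\top\approx\rho^{-2/3}I
$$
near the origin, for certain $r>1$ and $d>0$. Their data approximate any admissible datum in $L^1$ and in energy. For pressures growing at most like $\rho^\theta$ with $\theta<2/3$, we give an explicit blow-up criterion.

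Let us describe the proofs. The first follows the scheme of [16, 2, 3], which combines high order energy estimates, repulsivity of an Euler profile and a topological choice of finitely many parameters. The use of the full tensor $\nabla^m$ comes from [3], and related weighted estimates appear in [4].

Elasticity raises two additional difficulties. The equation for $F$ loses a derivative, and the viscosity is asymptotically too weak to recover it. Also, the constraints (1.3) prevent us from correcting $F_0$ independently of $\rho_0$. We therefore estimate $F$ on two scales. At top order, $\beta F$ is measured like a velocity and is part of a symmetric hyperbolic system. At order zero, we compare $F$ along particle paths with the deformation tensor of the Euler implosion. This shows that $F$ needs no additional parameters. The corrections of the density are realized by an explicit diffeomorphism, so that (1.3) holds exactly.

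The second proof uses a virial identity with a multiplier of Morawetz type. The singular part of the elastic force has a favourable sign, and the viscous force is controlled by the dissipation because $|x|^{-1}\in L^2_{\rm loc}(\mathbb R^3)$.

Section 2 fixes the notation, and Section 3 states the main result. Section 4 sets up the perturbation problem. Sections 5 and 6 contain the two proofs.

## 2 Notation

We write $B_R=\{|x|<R\}$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $(\nabla v)^{jk}=\partial_kv^j$. The relation $A\approx B$ means $C^{-1}B\le A\le CB$. For $J\in\{1,2,3\}^j$ we put $f_J=\partial_Jf$ and $|\nabla^jf|^2=\sum_J|f_J|^2$. We fix a smooth radial nonincreasing function $\chi$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$.

A state is spherically symmetric if $\rho(Ox)=\rho(x)$, $v(Ox)=Ov(x)$ and $F(Ox)=OF(x)O^\top$ for all $O\in O(3)$. The energy is
$$
E(u)=\int\Big(\frac\rho2|v|^2+H(\rho)+\frac{\beta^2}2\rho|F-I|^2\Big)dx,\qquad H(\rho)=\rho\int_1^\rho\frac{P(z)-P(1)}{z^2}\,dz\ge0 .
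$$

Let $q>0$ be a function with $|\nabla q|\le1/4$. We set $\hat q=\min\{q,1\}$ and introduce global and local norms
$$
\|f\|_{j,\mu}^2=\sum_{i\le j}\int q^{2(i+\mu)}|\nabla^if|^2dx,\qquad [f]_j(x)=\|f(x+q(x)\,\cdot)\|_{H^j(B_1)} .
$$

**Lemma 2.1.** *The following estimates hold with constants independent of $q$.*

(i) *If $\omega$ is a product of powers of $q$ and $\hat q$, then $\int\omega|fg|\le C\int\omega[f]_0[g]_0$ and $\int\omega[f]_0^2\le C\int\omega|f|^2$. Moreover,*
$$\|f\|_{j,\mu}^2\approx\int q^{2\mu}[f]_j^2,\qquad [f]_j\le Cq^{-\mu-3/2}\|f\|_{j,\mu}.$$

(ii) *We have $q^i|\nabla^if|\le C[f]_{i+2}$. For $j\ge3$ and $J\in\{1,2,3\}^j$,*
$$[fg]_j\le C[f]_j[g]_j,\qquad[\partial_J(fg)-f\partial_Jg]_0\le Cq^{-j}[f]_j[g]_{j-1}.$$

(iii) *For every $c>0$,*
$$\|f\|_{j-1,\mu}^2\le c\int q^{2(j+\mu)}|\nabla^jf|^2+C_c\int q^{2\mu}|f|^2.$$

**Proof.** We have $q(z)\approx q(x)$ when $|z-x|<q(x)$, and the set $\{x:|z-x|<q(x)\}$ has measure $\approx q(z)^3$. Fubini's theorem gives (i). The Sobolev, product, commutator and interpolation inequalities on $B_1$ then give (ii) and (iii). ∎

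## 3 Main Result

We use the standard local theory of symmetric hyperbolic–parabolic systems [12, 14]. Admissible data generate a unique smooth solution on a maximal interval $[0,T_{\max})$, with $\rho>0$ and $u-(1,0,I)\in C([0,T_{\max});H^j)$ for all $j$. It depends continuously on the data on compact subintervals. If $T_{\max}<\infty$, then $\|u\|_{W^{2,\infty}}+\|1/\rho\|_{L^\infty}$ is unbounded. The usual energy estimates with truncated weights $\langle x\rangle^n$ show that $u-(1,0,I)$ and its derivatives decay rapidly in $x$.

For $P=K\rho^\gamma$ with $K>0$ and $\gamma>1$, put
$$\alpha=\frac{\gamma-1}2,\qquad\sigma=\frac{\sqrt{K\gamma}}{\alpha}\rho^\alpha .$$
A *profile* with exponent $r\in(1,2-1/\gamma)$ is a smooth spherically symmetric pair $Q=(S,U)$ such that, for some $c,\kappa>0$,
$$
\begin{aligned}
&(r-1)S+(y+U)\cdot\nabla S+\alpha S\operatorname{div}U=0,\\
&(r-1)U+(y+U)\cdot\nabla U+\alpha S\nabla S=0,
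\end{aligned}\tag{3.1}
$$
$$
S\ge c\langle y\rangle^{1-r},\qquad|\nabla^jQ|\le C_j\langle y\rangle^{1-r-j}\quad(j\ge0),\tag{3.2}
$$
$$
I+\nabla U\ge(\alpha|\nabla S|+\kappa)I.\tag{3.3}
$$
The matrix $\nabla U$ is symmetric, and (3.3) combines the radial and angular repulsivity conditions of [3]. Every dilate $\lambda^{-1}Q(\lambda y)$ is again a profile. We set
$$d=\frac{r-1}\alpha,\qquad\delta=d+r-2 .$$
The bound on $r$ means that $\gamma d<2$.

**Proposition 3.1.** ([15, 2, 18]; see [3, Section 1.3] and [18] for (3.2)–(3.3).) *A profile exists for every $\gamma>1$. A profile with $\delta>0$ exists for $\gamma=7/5$, for $\gamma=5/3$, and for all $\gamma\in(1,1+2/\sqrt3)$ outside an at most countable set.*

The cited constructions use computer assistance, and the last statement rests on a nondegeneracy condition checked numerically in [15]. We use only (3.1)–(3.3).

**Theorem 3.2.** (i) *Let $P=K\rho^\gamma$ and let $Q$ be a profile. If $\nu>0$, assume $\delta>0$. Let $u^*$ be admissible and let $\varepsilon>0$. Then there are $T\in(0,\varepsilon)$ and an admissible $u_0$ with*
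$$u_0=u^*\ \text{ outside }B_\varepsilon,\qquad\|u_0-u^*\|_{L^1}+|E(u_0)-E(u^*)|\le\varepsilon,\tag{3.4}$$
*for which $T_{\max}=T$. With $\ell=(r(T-t))^{1/r}$, and after a dilation of $Q$,*
$$\ell^{r-1}(\sigma,v)(\ell y,t)\to Q(y)\quad\text{locally uniformly as }t\to T.\tag{3.5}$$
*Uniformly in $x,\xi\in\mathbb R^3$ and $0\le t<T$,*
$$\rho\approx\min\{1,\ell+|x|\}^{-d},\qquad|F\xi|\approx\rho^{-1/3}|\xi|.\tag{3.6}$$
*If $u^*=(1,0,I)$, then $u_0$ can be chosen spherically symmetric.*

*The blow-up has finite codimension in the following sense. There are an integer $j$ and a continuous family $(X_a,v_a)$, indexed by a finite dimensional ball, with this property: for all $\zeta,w\in C_c^\infty(B_\varepsilon)$ sufficiently small in $C^j$, there is $a$ such that the data given by $(X_a+\zeta,v_a+w)$ have $T_{\max}=T$ and satisfy (3.4)–(3.6).*

(ii) *Assume that, for some $K_0>0$ and $0\le\theta<2/3$,*
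$$-K_0(1+H(\rho))\le P(\rho)-P(1)\le K_0\rho^\theta\qquad(\rho>0).\tag{3.7}$$
*There is $C_*=C_*(K_0,\theta,\beta,\nu,\nu')$ with the following property. For spherically symmetric admissible data and $0<l<1$, put*
$$E_0=E(u_0),\quad M_0=\int_{B_2}\rho_0,\quad m_0=\int_{B_2\setminus B_l}\rho_0,\quad N_0=1+E_0+M_0 .$$
*If*
$$p_0:=-\int_{B_1}(1-|x|)\,\rho_0v_0\cdot\frac x{|x|}\,dx>\sqrt{2E_0m_0}+C_*\big(1+\sqrt{lM_0N_0}\big),\tag{3.8}$$
*then $T_{\max}\le\sqrt{lM_0/N_0}$. For small $l$, condition (3.8) defines a nonempty set which is $H^3$-open among spherically symmetric admissible data.*

**Remark 3.3.** Taking $u^*=(1,0,I)$ shows that smallness in $H^3$ in the theorem of [10] cannot be replaced by smallness of the $L^1$ norm and the energy, however large $\nu$ and $\beta$ are. By (3.6), $F$ stays bounded, while the elastic stress blows up like $\rho^{1/3}$. For $\nu=\nu'=0$, part (i) gives $\det F\to0$ in finite time for every $\gamma>1$, although the stored energy tends to infinity under total compression.

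**Remark 3.4.** Condition (3.7) holds for $P=\rho^\theta$ with $0<\theta<2/3$, for $P=\log\rho$, and for the Chaplygin law $P=-1/\rho$. It also holds for $P=(1+\rho)^{1/2}$, for which symmetric solutions in annuli are global by [13]. Part (ii) does not use Proposition 3.1. We do not treat the viscous system with $\gamma\ge1+2/\sqrt3$, and we do not claim that the data in (i) form an open set.

## 4 Formulation of the Problem

Throughout Sections 4 and 5 we work under the assumptions of Theorem 3.2 (i).

### 4.1 Symmetric form and the Euler implosion

Put $G=\beta F$, $V=(\sigma,v)$ and $W=(V,G)$. By (1.3), $\rho^{-1}\operatorname{div}(\rho FF^\top)=\sum_nF_n\cdot\nabla F_n$. Thus (1.1) becomes
$$\partial_tW+\mathcal B(W,W)=(0,\rho^{-1}\mathcal Lv,0),\tag{4.1}$$
where
$$
\mathcal B(W,W')=\sum_jA_j(W)\partial_jW'=
\begin{pmatrix}
v\cdot\nabla\sigma'+\alpha\sigma\operatorname{div}v'\\
v\cdot\nabla v'+\alpha\sigma\nabla\sigma'-\sum_nG_n\cdot\nabla G_n'\\
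(v\cdot\nabla G'_n-G_n\cdot\nabla v')_{n=1,2,3}
\end{pmatrix}.
$$
The matrices $A_j(W)$ are symmetric and linear in $W$. We identify a pair $V$ with $(V,0)$.

Let $\ell=(r(T-t))^{1/r}$, $\ell_0=\ell(0)\le1$, $y=x/\ell$ and $s=-\log\ell$. Then $\ell'=-\ell^{1-r}$ and $ds/dt=\ell^{-r}$. By (3.1),
$$V_E=(\sigma_E,v_E)=\ell^{1-r}Q(y)$$
solves $\partial_tV_E+\mathcal B(V_E,V_E)=0$. We denote its density by $\rho_E$.

Define
$$\mathsf Mp(x)=3\int_0^1p(zx)z^2\,dz,\qquad\text{so that}\quad\mathsf Mp+\tfrac13x\cdot\nabla\mathsf Mp=p .$$
Dilating $Q$ by $\lambda$ gives $\sigma_E\le C\lambda^{-r}|x|^{1-r}$. Since $d<3$, we can fix $\lambda$ so that $\mathsf M\rho_E\le1/4$ for $|x|\ge1$, independently of $t$ and $T$.

In the norms of Section 2 we take
$$q=\ell(1+b\langle y\rangle),\qquad q_0=q|_{t=0}.$$
The constant $b\in(0,1/4]$ depends only on $Q$ and is fixed in Lemma 5.1. We have $q\approx\ell+|x|$ and $\ell\le q\le q_0$. With constants independent of $b$,
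$$-2\ell\le\ell^r\partial_tq\le-\ell,\qquad|\nabla q|\le b,\qquad\ell^r|\nabla^jV_E|\le C_j\ell q^{-j}.\tag{4.2}$$

For a smooth positive function $n$, the map $X=n^{1/3}x$ satisfies
$$\det\nabla X=n+\tfrac13x\cdot\nabla n,\qquad(\nabla X)^{-1}=n^{-1/3}\Big(I-\frac{x\otimes\nabla n}{3\det\nabla X}\Big).\tag{4.3}$$
Since $zq(x)\le q(zx)\le q(x)$ for $0\le z\le1$, and $d<3$, the operator $\mathsf M$ preserves the bounds
$$p\ge cq^{-d},\qquad|\nabla^jp|\le C_jq^{-d-j}\tag{4.4}$$
up to constants. These bounds hold for $\rho_E$.

Put $X_E=(\mathsf M\rho_E)^{1/3}x$ and $F_E=(\nabla X_E)^{-1}$. The number $\frac{4\pi}3|X_E|^3$ is the mass in $B_{|x|}$, so $X_E$ is constant along the radial flow $v_E$. Differentiating this identity, and using (4.3) and (4.4), we obtain
$$
\begin{gathered}
\partial_tF_E+v_E\cdot\nabla F_E=(\nabla v_E)F_E,\\
|F_E|+q|\nabla F_E|\le Cq^{d/3},\qquad|F_E^{-1}|\le Cq^{-d/3}.
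\end{gathered}\tag{4.5}
$$

### 4.2 The initial data

Let $u^*$ be given by $(X^*,v^*)$. We first make it motionless near the origin, unless it already is. Put $x_*=X^*(0)$ and $A=\nabla X^*(0)$. Join $I$ to $A^{-1}$ in $GL^+(3)$ and cut off the linear vector fields generating this path. Their flow gives a diffeomorphism $\Phi$ which equals $A^{-1}x$ near $0$ and $x$ outside $B_1$. For small $h>0$, set
$$X'=X^*+\chi(x/h)(x_*+Ax-X^*).$$
We replace $X^*$ by $X'(h\Phi(x/h))$ and $v^*$ by $(1-\chi(x/h))v^*$. The new state is admissible, is bounded uniformly in $h$, and is unchanged outside $B_{2h}$. It therefore differs from the old one by $O(h^3)$ in $L^1$ and in energy.

We may thus assume that $X^*=x_*+x$ and $v^*=0$ on $B_{4\tau}$, where $\tau$ is as small as we wish. Replacing $u(x,t)$ by $u(\tau x,\tau t)$ changes (1.1) only by dividing $\nu$ and $\nu'$ by $\tau$. From now on we use these variables, in which $u^*=(1,0,I)$ on $B_4$.

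Let $a\mapsto Z_a\in C_c^\infty(\mathbb R^3;\mathbb R^4)$ be a linear map on a finite dimensional space, to be chosen in Section 5. For small $a$, put
$$(\sigma^a,v^a)=\ell_0^{1-r}(Q+Z_a)(x/\ell_0),$$
and let $\rho^a$ be the corresponding density. With $\chi_*=\chi(\cdot/2)$, define on $B_4$
$$n_a=\chi_*\mathsf M\rho^a+1-\chi_*,\qquad X_a=x_*+n_a^{1/3}x,\qquad v_a=\chi_*v^a .$$
Outside $B_4$, set $(X_a,v_a)=(X^*,v^*)$. By (4.3), on $B_4$,
$$\det\nabla X_a=\chi_*\rho^a+1-\chi_*+\tfrac13(x\cdot\nabla\chi_*)(\mathsf M\rho^a-1).$$
The last term is nonnegative, because $\mathsf M\rho^a\le1/2$ for $|x|\ge1$. Hence $X_a$ is a proper local diffeomorphism of $\mathbb R^3$, and so a diffeomorphism. The data are admissible, and their $V$-component equals $(\sigma^a,v^a)$ on $B_2$.

Let $W_0=(V_0,G_0)$ be the data given by $(X_a+\zeta,v_a+w)$. An integer $k$ will be fixed in Section 5. We always take $\zeta,w$ small in $C^{k+3}$, depending on $\ell_0$. Then (4.3) and (4.4) give, for $j\le k+2$ and uniformly in $\ell_0$,
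$$\sigma_0\approx\hat q_0^{1-r},\qquad|\nabla^jV_0|\le C\hat q_0^{1-r}q_0^{-j},\qquad|\nabla^jG_0|\le Cq_0^{-j}.\tag{4.6}$$

On $B_4$ these constants do not depend on $\tau$. There $|u_0|$ and the energy density are at most $C|x|^{-\gamma d}$, which is integrable. In the original variables, the modification therefore costs $O(\tau^3)$ in $L^1$ and in energy. We fix $h$ and $\tau$ so that (3.4) holds. All later constants may depend on these choices, but not on $\ell_0,a,\zeta,w$ or $t$.

### 4.3 The perturbation

We use the approximate solution
$$\overline W=(\bar\sigma,\bar v,G_0)=\big(\chi V_E+(1-\chi)V_0,\ G_0\big)=V_E+W_1 .$$
By (4.6), for $j\le k+2$,
$$|\nabla^jW_1|\le Cq^{-j},\qquad\bar\sigma\approx\hat q^{1-r},\qquad|\nabla^j(\bar\sigma,\bar v)|\le C\hat q^{1-r}q^{-j}.\tag{4.7}$$
Write $f=W-\overline W=(f^V,f^G)$, with $f^V=(f^\sigma,f^v)$. Then
$$\partial_tf+Lf=-\mathcal B(W_1+f,f)-\mathcal B(f,W_1)+(0,\rho^{-1}\mathcal Lf^v,0)+\mathcal R,\tag{4.8}$$
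where
$$Lf=\mathcal B(V_E,f)+\mathcal B(f,V_E),\qquad\mathcal R=-\partial_t\overline W-\mathcal B(\overline W,\overline W)+(0,\rho^{-1}\mathcal L\bar v,0).$$
The operator $L$ does not couple $f^V$ and $f^G$.

## 5 Proof of Theorem 3.2 (i)

### 5.1 The linearized problem

Let $\langle\cdot,\cdot\rangle_{m,\mu}$ be the inner product associated with
$$\mathcal E_{m,\mu}[f]=\int q^{2(m+\mu)}|\nabla^mf|^2+\int\big(1+(\ell/q)^{1/2}\big)q^{2\mu}|f|^2 .$$
By Lemma 2.1 (iii), $\mathcal E_{m,\mu}[f]\approx\|f\|_{m,\mu}^2$.

**Lemma 5.1.** *There are $b\in(0,1/4]$ and an integer $m_*\ge3$, depending only on $Q$, with the following property. For $m\ge m_*$ and $|\mu|\le3$ there are $R$ and $C$ such that every smooth rapidly decaying solution of $\partial_tf+Lf=g$ satisfies*
$$\ell^r\frac d{dt}\mathcal E_{m,\mu}[f]\le C\ell^{2\mu}\int_{B_{R\ell}}|f|^2+2\ell^r\langle g,f\rangle_{m,\mu}.$$

**Proof.** We omit the term containing $g$. Put $\omega=q^{2(m+\mu)}$ and
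$$D=\int\frac\ell q\,\omega|\nabla^mf|^2,\qquad D'=\ell\,\|f\|_{m-1,\mu-1/2}\|f\|_{m,\mu-1/2}.$$
Apply $\partial_J$ with $|J|=m$, multiply by $2\ell^r\omega f_J$, sum over $J$ and integrate. Since $A_j$ is symmetric, (4.2) gives
$$\ell^r\frac d{dt}\int\omega|\nabla^mf|^2\le\big(C_0-2(m+\mu)(1-C_0b)\big)D+2m\sum_{|J|=m-1}\int\omega\,\Gamma(f_J)+C_mD'.\tag{5.1}$$
Here $C_0$ is independent of $m$ and $b$. The first term collects the derivatives of $\omega$, the term $\partial_jA_j(V_E)$ and the term $\mathcal B(f_J,V_E)$. The last collects the terms with at least two derivatives on $V_E$. The remaining commutator is
$$\Gamma(e)=-\ell^r\sum_i\partial_ie\cdot\mathcal B(\partial_iV_E,e).$$
For $e=(e^\sigma,e^v,e^G)$, with the derivatives of $Q$ evaluated at $y$, it equals
$$\Gamma(e)=-\sum_{i,j}\partial_iU^j\,\partial_ie\cdot\partial_je-\alpha\sum_i\partial_iS\,\big(\partial_ie^\sigma\operatorname{div}e^v+\partial_ie^v\cdot\nabla e^\sigma\big).$$

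We use Young's inequality and
$$(\operatorname{div}e^v)^2\le|\nabla e^v|^2+\operatorname{div}\Xi,\qquad\Xi=e^v\operatorname{div}e^v-e^v\cdot\nabla e^v .$$
This gives
$$\Gamma(e)\le\vartheta|\nabla e|^2+\tfrac\alpha2|\nabla S|\operatorname{div}\Xi,\qquad\vartheta=\alpha|\nabla S|-\lambda_{\min}(\nabla U).$$
The function $|\nabla S|$ is Lipschitz, and $|\nabla_x(\omega|\nabla S|)|\le C_m\ell q^{-2}\omega$. After integration by parts, the term with $\Xi$ therefore contributes at most $C_mD'$.

By (3.3) and (3.2), $\vartheta\le1-\kappa$ and $\vartheta\langle y\rangle\le C_0$, after enlarging $C_0$. Hence $\vartheta\le(1-\kappa+C_0b)\ell/q$. Choose $b$ with $4C_0b\le\min\{\kappa,1\}$. The total coefficient of $D$ in (5.1) is then at most $C_0+6-m\kappa$, which is at most $-1$ for $m\ge m_*$. Lemma 2.1 (iii) gives $C_mD'\le D+C\ell\int q^{2\mu-1}|f|^2$. Therefore
$$\ell^r\frac d{dt}\int\omega|\nabla^mf|^2\le C\int\frac\ell q\,q^{2\mu}|f|^2 .$$

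At order zero we use $\ell^r\partial_t(\ell/q)^{1/2}=-\frac12(\ell/q)^{1/2}+O(\ell/q)$. By (4.2), all other coefficients are $O(\ell/q)$. Adding the two estimates, we find
$$\ell^r\frac d{dt}\mathcal E_{m,\mu}[f]\le\int\Big(C\frac\ell q-\frac12\Big(\frac\ell q\Big)^{1/2}\Big)q^{2\mu}|f|^2 .$$
The bracket is negative outside $B_{R\ell}$ if $R$ is large, and $q\approx\ell$ inside. ∎

We now fix
$$m=m_*,\qquad k=m+2,\qquad\mu=r-\tfrac52-\eta,\qquad\mu_1=r-\tfrac72,$$
where $2\eta=\min\{r-1,\delta\}$ if $\nu>0$, and $2\eta=r-1$ if $\nu=0$. Thus $0<\eta<1/2$.

Let $\mathcal X$ be the completion of $C_c^\infty(\mathbb R^3;\mathbb R^4)$ in the norm
$$\|Z\|_{\mathcal X}^2=\sum_{j\le m}\int\langle y\rangle^{2(j+\mu_1)}|\nabla^jZ|^2dy.$$
If $e(x,t)=\ell^{1-r}Z(y,s)$, then $\|e\|_{m,\mu_1}\approx\ell^{-1}\|Z\|_{\mathcal X}$. The equation $\partial_te+Le=g$ becomes
$$\partial_sZ+(r-1)Z+y\cdot\nabla Z+\mathcal B(Q,Z)+\mathcal B(Z,Q)=\ell^{2r-1}g(\ell y,t).\tag{5.2}$$

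**Lemma 5.2.** *Equation (5.2) with $g=0$ defines a strongly continuous semigroup $\mathcal T(s)$ on $\mathcal X$. There is a finite rank projection $\Pi$, commuting with $\mathcal T(s)$, such that*
$$\|\mathcal T(s)(I-\Pi)\|\le Ce^{-5\eta s/4}.$$
*On $\Pi\mathcal X$ we have $\mathcal T(s)=e^{s\Lambda}$, and $(\Lambda z,z)\ge-\frac32\eta|z|^2$ for a suitable inner product.*

**Proof.** The system $\partial_te+Le=0$ is symmetric hyperbolic, so data in $C_c^\infty$ give smooth compactly supported solutions. Lemma 5.1, with $\mu_1$ and $\ell_0=1$, yields
$$e^{2s}\|Z(s)\|_{\mathcal X}^2\le C_1^2\|Z(0)\|_{\mathcal X}^2+C\int_0^se^{2s'}\|Z(s')\|_{L^2(B_R)}^2ds'.\tag{5.3}$$
The left side of (5.2) is autonomous. Gronwall's inequality and density thus give the semigroup.

Let $Z_n\rightharpoonup0$ with $\|Z_n\|_{\mathcal X}\le1$. By Rellich's theorem and dominated convergence, the integral in (5.3) for the data $Z_n$ tends to zero. Hence $\limsup_n\|\mathcal T(s)Z_n\|_{\mathcal X}\le C_1e^{-s}$. If $\Pi_n$ are finite rank orthogonal projections increasing to $I$, it follows that
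$$\limsup_n\|\mathcal T(s)(I-\Pi_n)\|\le C_1e^{-s}.$$
For large $s$, the distance of $e^{5\eta s/4}\mathcal T(s)$ to the compact operators is therefore less than one. In other words, this semigroup is quasi-compact.

By [5, Theorem V.3.7], the generator of a quasi-compact semigroup has only finitely many spectral points in $\{\operatorname{Re}\lambda\ge0\}$, all of finite algebraic multiplicity, and the semigroup decays on the complementary spectral subspace. We apply this to the complexification and let $\Pi$ be the spectral projection, which is real. The eigenvalues of $\Lambda$ have real parts at least $-5\eta/4$. A rescaled real Jordan basis gives the inner product. ∎

Since $C_c^\infty$ is dense in $\mathcal X$, there is a linear map $\Pi\mathcal X\ni a\mapsto Z_a\in C_c^\infty$ with $\Pi Z_a=a$. We use it in Section 4.2, with
$$|a|\le2\ell_0^{7\eta/4}.$$
For the solution of (4.8), put
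$$\mathcal E=\mathcal E_{k,\mu}[f],\qquad Z(y,s)=\ell^{r-1}(\chi f^V)(\ell y,t),\qquad z=\Pi Z,\qquad s_0=-\log\ell_0 .$$

Suppose that $\ell_0$ is small and $\zeta=w=0$. Then $f(0)=\ell_0^{1-r}Z_a(x/\ell_0)$ and $Z(s_0)=Z_a$. Moreover, $|\nabla^j(\rho^a-\rho_E(0))|\le C|a|q_0^{-d-j}$, so (4.3) gives $|F_0-F_E(0)|\le C|a|q_0^{d/3}$ on $B_1$. For sufficiently small $\zeta,w$ we therefore have
$$
\begin{gathered}
\mathcal E(0)\le C\ell_0^{3\eta/2},\qquad\|Z(s_0)\|_{\mathcal X}\le C\ell_0^{7\eta/4},\qquad|z(s_0)-a|\le\tfrac12\ell_0^{7\eta/4},\\
|F_E(0)^{-1}F_0-I|\le C\ell_0^\eta\quad\text{on }B_1 .
\end{gathered}\tag{5.4}
$$

### 5.2 Nonlinear estimates

In this subsection we assume that $\mathcal E\le\varepsilon_1^2$ on an interval $[0,t_1]\subset[0,T)$. By Lemma 2.1,
$$[f]_k\le C\varepsilon_1q^{1-r+\eta}\le C\varepsilon_1\hat q^{1-r}.\tag{5.5}$$
We fix $\varepsilon_1\le1$ so small that $|f^\sigma|\le\bar\sigma/2$. Then (4.7) and the chain rule in $H^k(B_1)$ give
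$$\rho^{-1}\approx\hat q^d,\qquad[\rho^{-1}]_k\le C\hat q^d.\tag{5.6}$$
If $\nu>0$, the inequality $\delta\ge2\eta$ implies
$$\hat q^dq^{-2}\le\hat q^{2\eta-r}\le\ell^{2\eta-r}.\tag{5.7}$$

We begin with the deformation tensor, for which (5.5) is too weak.

**Lemma 5.3.** *If $\ell_0$ is small, then $|F_E^{-1}F-I|\le C\ell_0^\eta$ on $B_{1/2}\times[0,t_1]$. In particular, $|f^G|\le C$ there.*

**Proof.** We have $|v|\le C\ell^{1-r}$ and $\int_0^T\ell^{1-r}dt=\ell_0$. A particle which is in $B_{1/2}$ has therefore stayed in $B_1$ at all earlier times. In $B_1$ we have $v=v_E+f^v$. By (4.5), the matrix $Y=F_E^{-1}F$ satisfies
$$(\partial_t+v\cdot\nabla)Y=F_E^{-1}\big((\nabla f^v)F_E-f^v\cdot\nabla F_E\big)Y .$$
By (4.5) and (5.5), the coefficient of $Y$ is bounded by
$$C(|\nabla f^v|+q^{-1}|f^v|)\le C\ell^{\eta-r}.$$
Its time integral is at most $C\ell_0^\eta$. Gronwall's inequality and (5.4) finish the proof. ∎

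**Lemma 5.4.** *If $\ell_0$ is small, then*
$$\frac{d\mathcal E}{ds}\le Ce^{-\eta s}+Ce^{2\eta s}\|Z\|_{\mathcal X}^2 .\tag{5.8}$$
*Moreover, $Z$ solves (5.2) with a right side $\mathcal N$ satisfying $\|\mathcal N(s)\|_{\mathcal X}\le Ce^{-2\eta s}$.*

**Proof.** We estimate the terms on the right of (4.8).

*First order terms.* By (4.7) and (5.5),
$$q^{-1}\big([W_1+f]_k+[W_1]_{k+1}\big)\le C(q^{-1}+q^{\eta-r})\le C\ell^{\eta-r}.$$
We integrate $A_j(W_1+f)\partial_jf_J$ by parts, using symmetry. The commutators and $\mathcal B(f,W_1)$ are estimated by Lemma 2.1. This gives
$$|\langle\mathcal B(W_1+f,f)+\mathcal B(f,W_1),f\rangle_{k,\mu}|\le C\ell^{\eta-r}\mathcal E.\tag{5.9}$$

*Viscous term.* Let $\nu>0$, and put $D_v=\int q^{2(k+\mu)}\hat q^d|\nabla^{k+1}f^v|^2$. Since $\nu+\nu'\ge0$, integration by parts and (5.6) give
$$\sum_{|J|=k}\int q^{2(k+\mu)}\rho^{-1}\mathcal Lf^v_J\cdot f^v_J\le-cD_v+C\int q^{2(k+\mu)-1}\hat q^d|\nabla^{k+1}f^v||\nabla^kf^v| .$$
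By Lemma 2.1, the commutator of $\partial_J$ with $\rho^{-1}$ and the term of order zero contribute at most
$$C\int q^{2\mu-2}\hat q^d[f^v]_{k+1}[f^v]_k .$$
Young's inequality absorbs the derivatives of order $k+1$ into $cD_v$. By (5.7), we obtain
$$\langle(0,\rho^{-1}\mathcal Lf^v,0),f\rangle_{k,\mu}\le C\ell^{2\eta-r}\mathcal E.\tag{5.10}$$

*Residual.* The function $\mathcal R$ is supported in a fixed ball, where $q\approx\hat q$. We have
$$\partial_t\overline W+\mathcal B(\overline W,\overline W)=(1-\chi)\mathcal B(V_E,V_E)+\mathcal B(V_E,W_1)+\mathcal B(W_1,\overline W).$$
By (4.7), the local norm $[\,\cdot\,]_k$ of this expression is at most $Cq^{-r}$. By (5.6) and (5.7), $[\rho^{-1}\mathcal L\bar v]_k\le Cq^{1-2r+2\eta}$. Since $2\eta\le r-1$, we find
$$[\mathcal R]_k\le Cq^{1-2r+2\eta},\qquad\|\mathcal R\|_{k,\mu}^2\le C\int q^{2(\eta-r)-3}\le C\ell^{2(\eta-r)}.\tag{5.11}$$

We now apply Lemma 5.1 at order $k$. We may assume $R\ell_0\le1/2$. Lemma 5.3 then gives
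$$\ell^{2\mu}\int_{B_{R\ell}}|f|^2\le C\ell^{-2\eta}\|Z\|_{\mathcal X}^2+C\ell^{2(r-1-\eta)}.$$
Together with (5.9)–(5.11) and $\mathcal E\le1$, this proves (5.8).

Finally, write $(\partial_t+L)(\chi f^V)=g$. Here $g$ is the sum of $\chi$ times the $V$-component of the right side of (4.8) and of $\sum_j\partial_j\chi\,A_j(V_E)f^V$. It is supported in $\overline{B_2}$, and the last term is supported where $q\approx1$. Since $m=k-2$, the bounds (4.7), (5.5)–(5.7) and (5.11) give $[g]_m\le Cq^{1-2r+2\eta}$. Hence
$$\|\mathcal N\|_{\mathcal X}\approx\ell^{r+1}\|g\|_{m,\mu_1}\le C\ell^{r+1}\Big(\int q^{2(2\eta-r-1)-3}\Big)^{1/2}\le C\ell^{2\eta}.\qquad∎$$

### 5.3 Choice of the parameter

**Proof of Theorem 3.2 (i).** Suppose that, on an initial time interval, $\mathcal E\le\varepsilon_1^2$ and
$$|z(s)|\le e^{-7\eta s/4}.\tag{5.12}$$
Duhamel's formula, (5.4) and Lemmas 5.2 and 5.4 give
$$\|(I-\Pi)Z(s)\|_{\mathcal X}\le Ce^{-5\eta(s-s_0)/4}e^{-7\eta s_0/4}+C\int_{s_0}^se^{-5\eta(s-s')/4}e^{-2\eta s'}ds' .$$
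Thus
$$\|Z(s)\|_{\mathcal X}\le Ce^{-5\eta s/4}.\tag{5.13}$$
Integrating (5.8), we obtain $\mathcal E\le C\ell_0^{\eta/2}\le\varepsilon_1^2/2$ for small $\ell_0$. By continuity, the bound on $\mathcal E$ holds as long as (5.12) does. By (5.5), (5.6) and the continuation criterion, the solution cannot cease to exist before $T$ while (5.12) holds.

It remains to find $a$ for which (5.12) holds for all $s\ge s_0$. This is trivial if $\Pi=0$. Otherwise, suppose that no such $a$ exists. Then
$$s_*(a)=\inf\{s\ge s_0:|z(s)|\ge e^{-7\eta s/4}\}$$
is finite for every $a$. If equality holds in (5.12) at $s=s_*$, then at that time
$$\frac12\frac d{ds}\big(e^{7\eta s/2}|z|^2\big)\ge\frac\eta4-Ce^{-\eta s/4}>0,$$
provided that $\ell_0$ is small. If equality does not hold, then $s_*=s_0$ for all nearby parameters. Continuous dependence on the data now shows that $s_*(a)$ is continuous.

The map
$$a\mapsto-2\ell_0^{7\eta/4}\frac{z(s_*(a))}{|z(s_*(a))|}$$
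is therefore continuous from the parameter ball to its boundary. By Brouwer's theorem it has a fixed point $a$, which lies on the boundary. There (5.4) gives $s_*(a)=s_0$ and $(z(s_0),a)>0$. This contradicts the fixed point equation.

Hence, for some $a$, the solution exists on $[0,T)$ and satisfies (5.5), (5.6) and (5.13). The limit (3.5) follows from (5.13). The first relation in (3.6) is (5.6), and it shows that $T_{\max}=T$. On $B_{1/2}$, the second relation follows from Lemma 5.3 and (4.5). Outside $B_{1/2}$, it holds because $F$ is bounded and $\det F=\rho^{-1}\approx1$.

Undoing the scaling of Section 4.2 only dilates the profile, and $T<\varepsilon$ for small $\ell_0$. Since $\zeta$ and $w$ were arbitrary small perturbations, we have also proved the statement on finite codimension, with $j=k+3$.

If $u^*=(1,0,I)$, we take $\zeta=w=0$ and carry out the same argument in the spherically symmetric subspace of $\mathcal X$, which is invariant under $\mathcal T(s)$. The data of Section 4.2, and hence the solutions, are then spherically symmetric. ∎

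## 6 Proof of Theorem 3.2 (ii)

By uniqueness the solution is spherically symmetric. Thus $v$ is parallel to $x$, and $\mathcal Lv=\nu_1\nabla\operatorname{div}v$ with $\nu_1=2\nu+\nu'$. The constraint $\operatorname{div}(\rho F^\top)=0$ gives $\int\rho\operatorname{tr}((\nabla v)F)=0$, and therefore
$$\frac d{dt}\int\frac\rho2|F-I|^2=\int\rho FF^\top:\nabla v .$$
Multiplying the momentum equation by $v$, we obtain
$$E(u(t))+\nu_1\int_0^t\|\operatorname{div}v\|_{L^2}^2\,dt'=E_0 .\tag{6.1}$$

Let $\Phi_t$ be the flow of $v$. By (6.1) and the Cauchy–Schwarz inequality in time,
$$\int\rho_0|\Phi_t(x)-x|^2dx\le2E_0t^2 .\tag{6.2}$$
A particle entering $B_1$ from outside $B_2$ has moved a distance at least one. Hence
$$M(t):=\int_{B_1}\rho\le M_0+2E_0t^2\le2N_0\qquad(t\le1).\tag{6.3}$$

We compare two bounds for
$$\mathcal I(t)=\int\rho\,\psi\,dx,\qquad\psi(x)=\tfrac12(1-|x|)_+^2 .$$
In this section, $C$ depends only on $K_0,\theta,\beta,\nu$ and $\nu'$.

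**Lemma 6.1.** *For $t<\min\{1,T_{\max}\}$,*
$$\mathcal I(t)-\mathcal I(0)\ge(p_0-C)t-CN_0t^2 .$$

**Proof.** Put $n=x/|x|$. The function $\psi$ belongs to $H^2(\mathbb R^3)$. On $B_1$,
$$\nabla^2\psi=n\otimes n-\frac{1-|x|}{|x|}(I-n\otimes n),\qquad-\frac2{|x|}\le\Delta\psi\le1 .$$
We have $\mathcal I'=\int\rho v\cdot\nabla\psi$, so $\mathcal I'(0)=p_0$. Testing the momentum equation with $\nabla\psi$ gives
$$\mathcal I''=\int\rho\,(v\otimes v-\beta^2FF^\top):\nabla^2\psi+\int\big(P(\rho)-P(1)-\nu_1\operatorname{div}v\big)\Delta\psi .$$

The kinetic term equals $\int_{B_1}\rho|v|^2$, which is nonnegative. Since $\nabla^2\psi\le I$, the elastic term is at least
$$-\beta^2\int_{B_1}\rho|F|^2\ge-4E_0-6\beta^2M .$$
By (3.7) and Hölder's inequality, the pressure term is at least
$$-2K_0\int_{B_1}\frac{\rho^\theta}{|x|}-K_0\int_{B_1}(1+H(\rho))\ge-CM^\theta\Big(\int_{B_1}|x|^{-\frac1{1-\theta}}\Big)^{1-\theta}-C(1+E_0).$$
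The last integral is finite because $\theta<2/3$.

By (6.3), we conclude that $\mathcal I''\ge-CN_0-C\nu_1\|\operatorname{div}v\|_{L^2}$. Then (6.1) gives
$$\mathcal I'(t)\ge p_0-CN_0t-C\sqrt{E_0t}\ge p_0-C-CN_0t .$$
One more integration proves the lemma. ∎

**Lemma 6.2.** *For $t<T_{\max}$,*
$$\mathcal I(t)-\mathcal I(0)\le lM_0+t\sqrt{2E_0m_0}+E_0t^2 .$$

**Proof.** We have $\mathcal I(t)-\mathcal I(0)=\int\rho_0\big(\psi(\Phi_t(x))-\psi(x)\big)dx$. Since $0\le\psi\le\psi(0)=1/2$ and $|\nabla\psi|\le1$,
$$
\psi(\Phi_t(x))-\psi(x)\le
\begin{cases}
l,&|x|<l,\\
|\Phi_t(x)-x|,&l\le|x|<2,\\
\frac12|\Phi_t(x)-x|^2,&|x|\ge2.
\end{cases}
$$
In the last case we used that $\psi(\Phi_t(x))\ne0$ forces $|\Phi_t(x)-x|\ge1$. The claim follows from (6.2) and the Cauchy–Schwarz inequality. ∎

**Proof of Theorem 3.2 (ii).** Put $t_*=\sqrt{lM_0/N_0}<1$, and suppose that $T_{\max}>t_*$. We combine Lemmas 6.1 and 6.2 at $t=t_*$ and divide by $t_*$. This gives
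$$p_0\le\sqrt{2E_0m_0}+C\big(1+\sqrt{lM_0N_0}\big).$$
Taking $C_*$ to be this constant, we contradict (3.8).

The quantities in (3.8) depend continuously on the data in $H^3$, so the condition is open. It remains to exhibit data satisfying it. Choose a smooth radial $\rho_0>0$, equal to $1$ outside $B_3$, such that
$$\int(\rho_0-1)=0,\qquad\int_{B_l\setminus B_{l/2}}\rho_0=1,\qquad M_0\le2,\qquad m_0\le\tfrac1{100}.$$
Then $\mathsf M\rho_0=1$ outside $B_3$. By (4.3), $X_0=(\mathsf M\rho_0)^{1/3}x$ is a diffeomorphism with Jacobian $\rho_0$, equal to the identity outside $B_3$.

Take $v_0=-A\varphi(|x|)x/|x|$, where $\varphi\in C_c^\infty(0,1)$, $0\le\varphi\le1$, and $\varphi=1$ on $[l/2,l]$. Then $p_0\ge(1-l)A$ and $E_0\le A^2+O(1)$ as $A\to\infty$. The right side of (3.8) is therefore at most
$$\Big(\frac{\sqrt2}{10}+C_*\sqrt{2l}\Big)A+O(1).$$
Hence (3.8) holds when $l$ is small and $A$ is large. ∎
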